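\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\tp}[1]{\prescript{t}{}{#1}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A restriction theorem for theta sums in higher rank}
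\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exponential sums with a quadratic phase in $n$ variables are governed by an automorphic theta function, which depends on a cut-off $f$. We prove that the $L^p$ norm of this function is bounded by a constant times the $L^2$ norm of $f$, in the optimal range of $p$ and with no loss of derivatives. This gives the tail of the limit law of theta sums for singular cut-offs, a case left open by Griffin, Marklof and Osman, and the exact almost sure growth of sums over star-shaped sets with fractal boundary. The proof combines a finite uncertainty principle with the spectral gap of a Hecke correspondence at one large prime.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a function $f$ on $\R^n$ that decreases rapidly or has compact support, the \emph{theta sum} with cut-off $f$ is
\begin{equation}
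\theta_f(M,X,\bm x,\bm y)=\sum_{\bm m\in\Z^n}f\big(M^{-1}(\bm m+\bm x)\big)\,\e\big(\tfrac12\bm mX\tp{\bm m}+\bm m\cdot\bm y\big).
\end{equation}
Here $M\ge1$, the matrix $X$ is real and symmetric, $\bm x,\bm y\in\R^n$ are row vectors, and $\e(z)=\e^{2\pi\i z}$. We write $\theta_\cB$ when $f$ is the indicator function $\one_\cB$ of a set. We treat a homogeneous and an inhomogeneous case together, each with its own critical exponent $\nu$:
\begin{itemize}
\item[(H)] $n\ge2$, $\bm x=\bm y=\bm 0$, the parameter is $X$, and $\nu=2n+2$;
\item[(I)] $n\ge1$, $\bm x$ is fixed, the parameter is $(X,\bm y)$, and $\nu=2n+4$.
\end{itemize}

For a Schwartz function $f$, the number $M^{-n/2}|\theta_f|$ is a value of the modulus of a theta function $\Theta_f$. This modulus is defined on a homogeneous space $\cX$ with invariant probability measure $\mu$. The space is a quotient of the symplectic group in case (H), and of the affine symplectic group in case (I); see section \ref{sec:theta}. Pointwise bounds for $\Theta_f$ use many derivatives of $f$. Marklof and Welsh \cite{MW1,MW2} reach the indicator function of a box by resolving its singularities one coordinate at a time. Our first main result shows that on average no smoothness is needed.

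\begin{theorem}\label{thm:main}
Let $1\le p<\nu$. There is a constant $C$, depending only on $n$ and $p$, such that
\begin{equation}\label{eq:main}
\|\Theta_f\|_{L^p(\cX,\mu)}\le C\,\|f\|_{L^2(\R^n)}
\end{equation}
for all $f\in\mathcal S(\R^n)$. There is no such inequality for $p\ge\nu$.
\end{theorem}

By continuity $\Theta_f$ is then defined, and satisfies \eqref{eq:main}, for every $f\in L^2(\R^n)$.

Theorem \ref{thm:main} is an automorphic counterpart of the $L^2$ Fourier restriction theorem for the surface of all quadratic monomials \cite{Ob}. The even moments of $\Theta_f$ are the subject of the Siegel--Weil formula \cite{We}, and the fourth moment in case (I) is computed in \cite{CIBA}. These moments are finite only up to $p=\nu-2$, whereas our applications need $p$ arbitrarily close to $\nu$. For $n=1$ the discrete analogue of case (I) is a question of Bourgain \cite{Bo}, recently answered by Deng, Fan, Guo, Guo and Luo \cite{DFGGL}. The discrete $\ell^2$ inequality fails for $p>6$ in every dimension, because of sequences supported on a line. Theorem \ref{thm:main} shows that this obstruction disappears when the lattice is averaged.

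The second main result concerns the value distribution of theta sums. Put
\begin{equation}\label{eq:Edef}
\cE(f)=\int\bigg|\int_{\R^n}f(\bm u)\,\e\big(\tfrac12\bm uX\tp{\bm u}+\bm u\cdot\bm y\big)\dd\bm u\bigg|^{\nu},
\end{equation}
where the outer integral is over all values of the parameter, with Lebesgue measure. We will see that $\cE(f)\ll\|f\|_2^\nu$.

\begin{theorem}\label{thm:tail}
Let $f$ be compactly supported and Riemann integrable, and suppose that $f$ lies in the Sobolev space $H^s(\R^n)$ for some $s>0$. If the parameter is drawn from an absolutely continuous probability measure, then $M^{-n/2}|\theta_f(M,X,\bm x,\bm y)|$ converges in distribution to $|\Theta_f|$ as $M\to\infty$. Moreover
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}R^{\nu}\,\mu\{|\Theta_f|>R\}=c\,\cE(f),
\end{equation}
where $c>0$ depends only on $n$ and on the case.
\end{theorem}

This applies to $f=\one_\cB$ for every bounded set $\cB$ whose boundary has upper Minkowski dimension less than $n$, that is,
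\begin{equation}\label{eq:boundary}
\operatorname{vol}\{\bm u:\operatorname{dist}(\bm u,\partial\cB)\le\delta\}\ll\delta^\sigma\qquad(0<\delta\le1)
\end{equation}
for some $0<\sigma\le1$. Indeed $\one_\cB\in H^s$ for $s<\sigma/2$, and $\cE(\one_\cB)>0$ if $\cB$ has positive volume.

Limit laws in one variable go back to Jurkat and van Horne \cite{JvH}, and Cellarosi and Marklof \cite{CM} obtained the tail in case (I) for an interval. In case (H), Griffin, Marklof and Osman \cite{GMO} prove the limit law for Riemann integrable $f$, and the tail, with an error term, for Schwartz functions. They note that they have not extended the tail to more singular cut-offs. Theorem \ref{thm:tail} does so for the leading term.

Our third result is a zero-one law.

\begin{theorem}\label{thm:law}
Let $\cB\subset\R^n$ be a bounded set of positive volume that satisfies \eqref{eq:boundary}, and suppose that $t\cB\subset\cB$ for $0<t\le1$. Let $\psi:[0,\infty)\to[1,\infty)$ be increasing. Then, for almost every value of the parameter,
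\begin{equation}
\limsup_{M\to\infty}\frac{|\theta_\cB(M,X,\bm x,\bm y)|}{M^{n/2}\,\psi(\log M)}<\infty
\quad\Longleftrightarrow\quad\sum_{k\ge0}\psi(k)^{-\nu}<\infty .
\end{equation}
\end{theorem}

For intervals, laws of this form are due to Fiedler, Jurkat and K\"orner \cite{FJK} and to Fedotov and Klopp \cite{FK}. For boxes in higher dimensions the upper bounds were proved in \cite{MW1,MW2}, improving on Cosentino and Flaminio \cite{CF}. Theorem \ref{thm:law} shows that the convergence conditions in \cite{MW1,MW2} are necessary, and that the growth law does not depend on the shape of $\cB$.

Two things are not proved here. The bound of \cite{MW1} for boxes is uniform in $\bm x$ and $\bm y$, and we do not obtain this uniformity for rough sets. Also, we prove the weak type estimate at $p=\nu$ only for $f$ with some positive Sobolev regularity, and not for all $f\in L^2$.

The paper is arranged as follows. In section \ref{sec:theta} we write $|\Theta_f|^2$ as a sum over a self-dual symplectic lattice, and consider the same sum over its sublattices. Section \ref{sec:cusp} describes $\Theta_f$ in the cusp, following \cite{MW1} and \cite{GMO} but keeping track of the dependence on $f$.

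Section \ref{sec:hecke} contains the two inequalities behind theorem \ref{thm:main}. They compare the $L^{p/2}$ norms of these sums on two types of lattice, attached to a prime $\ell$. One direction loses a factor $\ell^{1-(\nu-2)/p}$ and the other gains $\ell^{-2/p}$, so their composition is a contraction precisely when $p<\nu$. The passage to a square function and the removal of its mean are in the spirit of the high-low method of Guth, Maldague and Wang \cite{GMW}. Absorbing a norm into itself in this way is reminiscent of Eskin, Margulis and Mozes \cite{EMM}.

The three theorems are proved in section \ref{sec:proofs}. The dynamical part uses Margulis' thickening argument and the Borel--Cantelli method of Kleinbock and Margulis \cite{KM}.

\section{Theta functions and symplectic lattices}\label{sec:theta}

\subsection{The theta function}

Our conventions are those of \cite[sections 2--4]{MW1}. The groups $G=\mathrm{Sp}(n,\R)$ and $\Gamma=\mathrm{Sp}(n,\Z)$ act on $\R^{2n}$ from the right and preserve the form $\omega((\bm x,\bm y),(\bm x',\bm y'))=\bm x\cdot\bm y'-\bm y\cdot\bm x'$. The Schr\"odinger operators
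\[
W(\bm x,\bm y)f(\bm u)=\e\big(\tfrac12\bm x\cdot\bm y+\bm u\cdot\bm y\big)f(\bm u+\bm x)
\]
and the Segal--Shale--Weil operators $\cR(g)$ satisfy $\cR(g)^{-1}W(\bm z)\cR(g)=W(\bm zg)$. Together they give a projective unitary representation $\cR(\bm z,g)=W(\bm z)\cR(g)$ of $\tilde G=\R^{2n}\rtimes G$. For $f\in\mathcal S(\R^n)$ and $\xi\in\tilde G$ put
\begin{equation}
\Theta_f(\xi)=\sum_{\bm m\in\Z^n}(\cR(\xi)f)(\bm m),\qquad\text{so that}\qquad|\Theta_f(\xi u)|=|\Theta_{\cR(u)f}(\xi)|\quad(u\in\tilde G).
\end{equation}

By \cite[theorem 4.1]{MW1}, $|\Theta_f|$ is left invariant under a lattice $\tilde\Gamma\subset\tilde G$, which is an extension of $\Gamma$ by $\Z^{2n}$. In case (I) we set $\cG=\tilde G$ and $\cX=\tilde\Gamma\backslash\tilde G$. In case (H) we set $\cG=G$ and $\cX=\Gamma_\Theta\backslash G$, where the theta group $\Gamma_\Theta=\tilde\Gamma\cap G$ contains the principal congruence subgroup $\Gamma(2)$.

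A $\mu$-random point of $\cX$ is represented by $(\bm z,g)$, where $g$ is Haar distributed in the fundamental domain $\mathcal D$ of \cite[section 3]{MW1} and $\bm z=(\bm x,\bm y)$ is independent of $g$. In case (I), $\bm z$ is uniform in $[-\frac12,\frac12]^{2n}$. In case (H), it is uniform among the even characteristics, that is, the points of $\{0,\frac12\}^{2n}$ with $4\bm x\cdot\bm y$ even. On these representatives $\Theta_f$ is a function that depends linearly on $f$.

\subsection{Lattices and semicharacters}

A lattice $\Lambda\subset\R^{2n}$ is \emph{integral} if $\omega(\Lambda,\Lambda)\subset\Z$. Every integral lattice lies in a self-dual one, that is, in a lattice $\Z^{2n}g$ with $g\in G$. A \emph{semicharacter} of $\Lambda$ is a map $\chi$ from $\Lambda$ to the unit circle with
\[
\chi(\lambda+\lambda')=\chi(\lambda)\chi(\lambda')\,\e\big(\tfrac12\omega(\lambda,\lambda')\big).
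\]
Any two semicharacters differ by a character, so the semicharacters of $\Lambda$ form a torus. Put $A_f(\bm z)=\langle W(\bm z)f,f\rangle$, which is a Schwartz function when $f$ is, and define
\begin{equation}
\rho_f(\Lambda,\chi)=\sum_{\lambda\in\Lambda}\chi(\lambda)A_f(\lambda).
\end{equation}
The group $\tilde G$ acts on pairs $(\Lambda,\chi)$. The subgroup $G$ acts linearly, and $\bm z\in\R^{2n}$ multiplies $\chi(\lambda)$ by $\e(\omega(\lambda,\bm z))$. Since $A_f(\bm zg)=A_{\cR(g)f}(\bm z)$, moving the pair by $g$ amounts to replacing $f$ by $\cR(g)f$.

Let $\ell\ge1$ be an integer and $\bm x,\bm y\in\R^n$. For $\bm r\in(\Z/\ell\Z)^n$ and $\bm k,\bm w\in\R^n$ put
\[
Z_{\bm r}=\sum_{\bm m\equiv\bm r\bmod\ell}f(\bm m+\bm x)\,\e(\bm m\cdot\bm y),\qquad
\tilde\chi(\bm k,\bm w)=\e\big(-\tfrac12\bm k\cdot\bm w+\bm k\cdot\bm y-\bm w\cdot\bm x\big).
\]
Poisson summation, applied for each $\bm k$ to $f(\bm u+\bm k)\overline{f(\bm u)}$, gives for $\bm a,\bm b\in(\Z/\ell\Z)^n$
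\begin{equation}\label{eq:poisson}
B(\bm a,\bm b):=\sum_{\bm r}\e\Big(\frac{\bm b\cdot\bm r}{\ell}\Big)Z_{\bm r+\bm a}\overline{Z_{\bm r}}
=\sum_{\bm k\in\bm a+\ell\Z^n}\ \sum_{\bm w\in\bm b/\ell+\Z^n}\tilde\chi(\bm k,\bm w)A_f(\bm k,\bm w).
\end{equation}

\begin{lemma}\label{lem:rho}
\begin{enumerate}
\item We have $|\Theta_f((\bm x,\bm y),g)|^2=\rho_f(\Z^{2n}g,\chi)$, where $\chi(\lambda g)=\tilde\chi(\lambda)$.
\item If $\Lambda\subset\Lambda'$ are integral, then $\rho_f(\Lambda,\chi)$ is the average of $\rho_f(\Lambda',\chi')$ over the $[\Lambda':\Lambda]$ semicharacters $\chi'$ that extend $\chi$.
\item For each such $\chi'$ we have $0\le\rho_f(\Lambda',\chi')\le[\Lambda':\Lambda]\,\rho_f(\Lambda,\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is \eqref{eq:poisson} with $\ell=1$, applied to $\cR(g)f$. The extensions of $\chi$ differ by the characters of $\Lambda'/\Lambda$, so the second part is orthogonality. Taking $\Lambda'$ self-dual shows that $\rho_f\ge0$ on all pairs, and the third part then follows from the second.
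\end{proof}

In case (I) we call every pair $(\Lambda,\chi)$ \emph{admissible}. In case (H) we require that $\chi$ takes the values $\pm1$, so that it is a function on $\Lambda/2\Lambda$, and that its sum over $\Lambda/2\Lambda$ is positive. Lemma \ref{lem:rho} identifies $\cX$ with the space of admissible pairs with $\Lambda$ self-dual. In case (H), admissibility passes to sublattices of odd index. If $\Lambda'$ is integral and contains $\Lambda$ with odd index $d$, then $\chi$ has exactly one admissible extension, namely $\chi'(\lambda)=\chi(d\lambda)$.

\section{Asymptotics in the cusp}\label{sec:cusp}

Let $\mathcal L=1+|\bm u|^2-\Delta/4\pi^2$ be the harmonic oscillator, and put $\|f\|_{(s)}=\|\mathcal L^{s/2}f\|_2$. These norms define the topology of $\mathcal S(\R^n)$. For functions supported in a fixed ball, $\|f\|_{(s)}$ is comparable to the $H^s$ norm.

We write $g\in\mathcal D$ in Iwasawa coordinates $X,Y,Q$, with $Q\in\mathrm U(n)$ corresponding to $k(Q)\in G$. Further $Y=UV\tp U$, with $U$ upper triangular unipotent and $V=\operatorname{diag}(v_1,\dots,v_n)$. Put $D=\det Y$ and $f_Q=\cR(k(Q))f$. On $\mathcal D$ the matrices $X$ and $U$ are bounded, and by \cite[proposition 3.1]{MW1}
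\begin{equation}\label{eq:siegelset}
v_1\gg\dots\gg v_n\gg1,\qquad|\bm uY^{1/2}|^2\asymp\bm uV\tp{\bm u}.
\end{equation}
We set $\Psi=D^{1/4}(1+\bm xV\tp{\bm x})^{-n}$.

\begin{lemma}\label{lem:cusp}
There is an integer $\kappa=\kappa(n)$ such that, for $g\in\mathcal D$ and $\bm z\in[-\frac12,\frac12]^{2n}$,
\[
|\Theta_f(\bm z,g)|=D^{1/4}|f_Q(\bm xY^{1/2})|+O\big(\|f\|_{(\kappa)}\Psi/v_n\big),\qquad|\Theta_f(\bm z,g)|\ll\|f\|_{(\kappa)}\Psi .
\]
If $\bm x\in\{0,\frac12\}^n$ is not zero, the main term is absorbed by the error term.
\end{lemma}

\begin{proof}
The operators $\cR(k(Q))$ commute with $\mathcal L$. Hence $|f_Q(\bm u)|\ll\|f\|_{(\kappa)}(1+|\bm u|^2)^{-2n}$ for large $\kappa$, uniformly in $Q$. The term $\bm m$ of the theta series has modulus $D^{1/4}|f_Q((\bm m+\bm x)Y^{1/2})|$. By \eqref{eq:siegelset},
\[
|(\bm m+\bm x)Y^{1/2}|^2\gg\bm xV\tp{\bm x}+v_n|\bm m|^2 .
\]
So the terms $\bm m\ne\bm0$ are $O(\|f\|_{(\kappa)}\Psi v_n^{-n}|\bm m|^{-2n})$, and we sum over $\bm m$. For the last assertion note that $\bm xV\tp{\bm x}\gg v_n$.
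\end{proof}

For a measurable function $\phi\ge0$ on $\mathrm U(n)\times\R^n$, define $\Phi$ on $\cX$ and $I(\phi)$ by
\begin{align*}
\Phi&=D^{1/4}\phi(Q,\bm xY^{1/2}),& I(\phi)&=\iint\phi(Q,\bm u)^\nu\dd\bm u\dd Q&&\text{in case (I)},\\
\Phi&=D^{1/4}\phi(Q,\bm0)\one_{\bm x=\bm0},& I(\phi)&=\int\phi(Q,\bm0)^\nu\dd Q&&\text{in case (H)}.
\end{align*}

\begin{lemma}\label{lem:volume}
If $I(\phi)<\infty$, then $R^\nu\mu\{\Phi>R\}$ is $O(I(\phi))$ for all $R>0$, and tends to a fixed positive multiple of $I(\phi)$ as $R\to\infty$. Furthermore $\mu\{\Psi>R\}\ll R^{-\nu}$ and $\Psi/v_n\in L^{\nu+1}(\mu)$.
\end{lemma}

\begin{proof}
Haar measure is a multiple of $D^{-n-1}\dd X\dd Y\dd Q$. In case (I) substitute $\bm u=\bm xY^{1/2}$, so that $\mathrm d\bm x=D^{-1/2}\dd\bm u$. For fixed $(Q,\bm u)$ the condition $\Phi>R$ reads $D>t$, with $t=(R/\phi)^4$. Substituting $Y=t^{1/n}Y_0$ produces the factor $t^{-\nu/4}=\phi^\nu R^{-\nu}$ in both cases.

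What remains is the integral of $(\det Y_0)^{-n-1}$, or of $(\det Y_0)^{-n-3/2}$ in case (I), over a subset of
\[
\{(X,Y_0):|x_{ij}|\le\tfrac12,\ Y_0\in\mathcal D',\ \det Y_0>1\}.
\]
Here the cone $\mathcal D'$ is the fundamental domain for $\mathrm{GL}(n,\Z)$ used to define $\mathcal D$. The integral over the whole set is finite, as in \cite[lemma 5.1]{MW1}. Each of its points lies in the subset once $t$ is large. Indeed, the remaining conditions defining $\mathcal D$ hold when $Y\ge I$, and $\bm uY^{-1/2}\to\bm0$. Dominated convergence proves the first assertion. The bound for $\Psi$ follows on taking $\phi=(1+|\bm u|^2)^{-n}$ in case (I) and $\phi=1$ in case (H).

For the last assertion we first integrate over $\bm x$. In both cases this leaves at most a constant times
\[
\int D^{(2n+3)/4}\,v_n^{-\nu-1}\prod_{j=1}^nv_j^{-(n-j+1)}\frac{\mathrm dv_j}{v_j},
\]
taken over the region \eqref{eq:siegelset}. Use the variables $v_l/v_{l+1}$ for $l<n$, and $v_n$, all of which are bounded below. Their exponents are $l(2l-2n+1)/4$ and $n/4-\nu-1$. These are negative, so the integral converges.
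\end{proof}

The next lemma is the Euclidean restriction estimate; compare \cite{Ob}. We include its proof, which uses the Cauchy--Schwarz argument of \cite{Fo}.

\begin{lemma}\label{lem:strichartz}
For $\phi(Q,\bm u)=|f_Q(\bm u)|$, the integral $I(\phi)$ is a fixed positive multiple of $\cE(f)$. Moreover $\cE(f)\ll\|f\|_2^\nu$.
\end{lemma}

\begin{proof}
For almost every $Q$ the matrix $C=\operatorname{Im}Q$ is invertible. Put $T=C^{-1}\operatorname{Re}Q$, so that $|\det C|=\det(I+T^2)^{-1/2}$. By \cite[section 2.3]{MW1}, $|f_Q(\bm u)|$ is $|\det C|^{-1/2}$ times the modulus of the inner integral in \eqref{eq:Edef}, taken at $X=T$ and $\bm y=-\bm u\tp C^{-1}$. Raising to the power $\nu$, and integrating over $\bm u$ in case (I), gives the factor $\det(I+T^2)^{(n+1)/2}$. The image of $\mathrm dQ$ is a multiple of $\det(I+T^2)^{-(n+1)/2}\dd T$, see \cite{Hu}. This proves the first claim.

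Let $k=\nu/2$. Consider the map sending $(\bm u_1,\dots,\bm u_k)$ to $\sum_j\tp{\bm u_j}\bm u_j$, together with $\sum_j\bm u_j$ in case (I). The image of Lebesgue measure has bounded density. In case (H) we have $k=n+1$, and the image transforms under $\mathrm{GL}(n,\R)$ as Lebesgue measure on symmetric matrices does. Its density is therefore constant on the positive cone. Case (I) reduces to this by an orthogonal change of variables that takes $k^{-1/2}\sum_j\bm u_j$ as one of the new vectors.

The $k$th power of the inner integral in \eqref{eq:Edef} is, up to scaling, the Fourier transform of the image of $f(\bm u_1)\cdots f(\bm u_k)$ under this map. By the Cauchy--Schwarz inequality on the fibres, that image has $L^2$ norm $O(\|f\|_2^k)$. Now apply Plancherel's theorem.
\end{proof}

In particular $\cE$ extends continuously to $L^2(\R^n)$. Lemmas \ref{lem:cusp}--\ref{lem:strichartz} and Chebyshev's inequality for the error term give the following.

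\begin{corollary}\label{cor:smooth}
For $f\in\mathcal S(\R^n)$ the limit \eqref{eq:tail} holds, and for all $R>0$
\[
\mu\{|\Theta_f|>R\}\ll\|f\|_2^\nu R^{-\nu}+\|f\|_{(\kappa)}^{\nu+1}R^{-\nu-1}.
\]
\end{corollary}

\section{Hecke correspondences}\label{sec:hecke}

Fix an odd prime $\ell$ and an exponent $q\ge2$. Constants in this section do not depend on $\ell$.

\subsection{Two types of lattice}

Let $\cY$ be the space of admissible pairs $(\Lambda,\chi)$ with $\Lambda=\sqrt\ell\,\Z^{2n}g$ for some $g\in G$. Let $\cY^+$ be the space of admissible pairs $(\Lambda^+,\chi^+)$ for which $\omega$ has elementary divisors $1,\ell,\dots,\ell$ on $\Lambda^+$. We call two such pairs \emph{incident} if $\Lambda\subset\Lambda^+$ and $\chi^+$ extends $\chi$.

Given $(\Lambda,\chi)$, the possible $\Lambda^+$ correspond to the lines in $\ell^{-1}\Lambda/\Lambda\cong\mathbb F_\ell^{2n}$. For each of them there are $\ell$ choices of $\chi^+$ in case (I), and one in case (H). Conversely, given $(\Lambda^+,\chi^+)$, put
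\[
\Lambda^0=\{\lambda\in\Lambda^+:\omega(\lambda,\Lambda^+)\subset\ell\Z\}.
\]
Then $\ell\Lambda^+\subset\Lambda^0$ and $\Lambda^+/\Lambda^0\cong\mathbb F_\ell^2$. The possible $\Lambda$ are the preimages of the $\ell+1$ lines in this plane.

The group $\Gamma(2)$ maps onto $\mathrm{Sp}(n,\mathbb F_\ell)$, so $\cG$ acts transitively on the set of incident pairs. This set carries a unique invariant probability measure, and its marginals are the invariant probability measures on $\cY$ and $\cY^+$. By uniqueness, conditionally on either member of the pair, the other is uniformly distributed among the points incident to it.

For a function $F$ on $\cY^+$, let $\cT F(\Lambda,\chi)$ be the average of $F$ over the points incident to $(\Lambda,\chi)$. We write $\rho$ and $\rho^+$ for the function $\rho_f$ on $\cY$ and on $\cY^+$.

\subsection{An uncertainty principle}

The first inequality says that $\rho^+$ is rarely much larger than $\rho$. It is the only place where the special form of $A_f$ is used beyond positivity and the value of its integral.

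\begin{lemma}\label{lem:U}
Put $\beta=\nu/2-1$. For $f\in\mathcal S(\R^n)$ we have
\[
\rho\le2\,\cT\rho^+,\qquad\|\rho^+\|_q\le\big(1+\ell^{1-\beta/q}\big)\|\rho\|_q .
\]
\end{lemma}

\begin{proof}
Fix $(\Lambda,\chi)\in\cY$, and let $\E$ denote the average over the incident points of $\cY^+$. After replacing $f$ by some $\cR(g)f$, we may assume that $\Lambda=\ell\Z^n\times\Z^n$ and that $\chi$ is the restriction of $\tilde\chi$ for suitable $\bm x,\bm y$. In case (H) we may take $\bm x=\bm y=\bm0$. The sums $B(\bm a,\bm b)$ in \eqref{eq:poisson} then run over the cosets of $\Lambda$ in $\ell^{-1}\Lambda$, and $\rho=B(\bm0,\bm0)=\sum_{\bm r}|Z_{\bm r}|^2$. Parseval's identity in $\bm b$ gives
\begin{equation}\label{eq:purity}
\sum_{\bm a,\bm b}|B(\bm a,\bm b)|^2=\ell^n\sum_{\bm a,\bm r}|Z_{\bm r+\bm a}|^2|Z_{\bm r}|^2=\ell^n\rho^2 .
\end{equation}

For $\lambda'\in\ell^{-1}\Lambda$ and $\lambda\in\Lambda$ one checks that $\tilde\chi(\lambda'+\lambda)=\tilde\chi(\lambda')\chi(\lambda)\e(\frac12\omega(\lambda',\lambda))$. Hence $\varepsilon=\chi^+/\tilde\chi$ is constant on the cosets of $\Lambda$ in $\Lambda^+$. If $\Lambda^+$ corresponds to the line $L$, then
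\begin{equation}\label{eq:line}
\rho^+-\rho=\sum_{(\bm a,\bm b)\in L\setminus\{0\}}\varepsilon(\bm a,\bm b)B(\bm a,\bm b),\qquad|\varepsilon|=1 .
\end{equation}
Each non-zero vector lies on a proportion $(\ell-1)/(\ell^{2n}-1)$ of the lines. So \eqref{eq:purity} shows that
\[
\E\sum_{L\setminus\{0\}}|B|^2=\frac{\ell-1}{\ell^n+1}\,\rho^2\le\ell^{1-n}\rho^2 .
\]

In case (I) the $\ell$ choices of $\varepsilon$ differ by the characters of $L$. Orthogonality gives $\E\rho^+=\rho$ and $\E|\rho^+-\rho|^2\le\ell^{1-n}\rho^2$.

In case (H) the Cauchy--Schwarz inequality gives $\E|\rho^+-\rho|^2\le\ell^{2-n}\rho^2$. Here $\chi^+(\bm k,\bm w)=\e(\frac12\ell^2\bm k\cdot\bm w)$, so $\varepsilon(\bm a,\bm b)=\e(\bar2\,\bm a\cdot\bm b/\ell)$, where $\bar2$ is the inverse of $2$ modulo $\ell$. Therefore
\[
\bigg|\sum_{\bm a,\bm b}\varepsilon(\bm a,\bm b)B(\bm a,\bm b)\bigg|=\ell^n\bigg|\sum_{\bm r}Z_{-\bm r}\overline{Z_{\bm r}}\bigg|\le\ell^n\rho .
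\]
Averaging \eqref{eq:line} over $L$, and recalling that $n\ge2$, we obtain
\[
|\E\rho^+-\rho|\le\frac{\ell-1}{\ell^n-1}\,\rho\le\frac\rho2 .
\]

In both cases, then, $\rho\le2\E\rho^+$ and $\E|\rho^+-\rho|^2\le\ell^{2-\beta}\rho^2$. Lemma \ref{lem:rho} gives $|\rho^+-\rho|\le\ell\rho$, and hence $\E|\rho^+-\rho|^q\le\ell^{q-\beta}\rho^q$. Integrate over $\cY$ and apply the triangle inequality.
\end{proof}

\subsection{The spectral gap}

For a function $F$ on $\cY^+$, let $\Pi F$ be its average over $\chi^+$ in case (I), and its mean over all of $\cY^+$ in case (H).

\begin{lemma}\label{lem:G}
We have $\|\cT(F-\Pi F)\|_q\ll\ell^{-1/q}\|F\|_q$.
\end{lemma}

\begin{proof}
The operator has norm at most $2$ on $L^\infty$. By the Riesz--Thorin theorem it is enough to take $q=2$, and we may assume that $\Pi F=0$.

In case (I) expand $F$ in the orthonormal functions $\chi^+\mapsto\chi^+(\lambda)$:
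\[
F(\Lambda^+,\chi^+)=\sum_{\lambda\in\Lambda^+\setminus\{0\}}c(\Lambda^+,\lambda)\chi^+(\lambda).
\]
Averaging over the extensions of $\chi$ removes the terms with $\lambda\notin\Lambda$. Hence
\begin{equation}\label{eq:TF}
\|\cT F\|_2^2=\E_\Lambda\sum_{\lambda\in\Lambda\setminus\{0\}}\big|\E_{\Lambda^+\supset\Lambda}\,c(\Lambda^+,\lambda)\big|^2 .
\end{equation}
For $\lambda\in\Lambda\setminus\{0\}$ write $\lambda=\ell^j\lambda'$ with $\lambda'\in\Lambda\setminus\ell\Lambda$. Call the triple $(\Lambda,\Lambda^+,\lambda)$ \emph{degenerate} if $\lambda'\in\Lambda^0$. We split the inner average in \eqref{eq:TF} accordingly.

For fixed $(\Lambda,\lambda)$, the form $\omega(\lambda',\cdot)$ modulo $\ell$ is a non-zero linear functional on $\ell^{-1}\Lambda/\Lambda$. The triple is degenerate exactly when the line of $\Lambda^+$ lies in its kernel, which happens with probability less than $1/\ell$. By the Cauchy--Schwarz inequality, the degenerate triples alone contribute at most $\|F\|_2^2/\ell$ to \eqref{eq:TF}.

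Now fix $(\Lambda^+,\lambda)$. If the triple is not degenerate, then $\lambda'\in\Lambda^+\setminus\ell\Lambda^+$. So $\lambda'$ is determined by $\Lambda^+$ and $\lambda$, and $\Lambda=\Lambda^0+\Z\lambda'$. At most one of the $\ell+1$ lattices $\Lambda$ therefore gives a non-degenerate triple. By Jensen's inequality, these triples alone contribute at most $\|F\|_2^2/(\ell+1)$. Altogether $\|\cT F\|_2\le2\ell^{-1/2}\|F\|_2$.

In case (H) we have $\cY\cong\Gamma_\Theta\backslash G$. The operator $\cT\cT^*$ moves from $\Lambda$ up to $\Lambda^+$ and down again, returning to $\Lambda$ with probability $1/(\ell+1)$. Otherwise it reaches, uniformly, a lattice of the same type that meets $\Lambda$ in a subgroup of index $\ell$. These lattices form one orbit under the stabiliser of $(\Lambda,\chi)$. Thus
\[
\cT\cT^*=\frac1{\ell+1}I+\frac\ell{\ell+1}T_a,\qquad a=\operatorname{diag}(\ell,1,\dots,1,\ell^{-1},1,\dots,1),
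\]
where $T_a$ is the Hecke operator of $\Gamma_\Theta a\Gamma_\Theta$, normalised to be an average.

We now use \cite[theorem 1.1]{COU}, which rests on \cite{Oh}. For a congruence subgroup of $\mathrm{Sp}(n,\Z)$ with $n\ge2$, it bounds the norm of $T_a$ on functions of mean zero by a constant times
$\prod_\alpha\Xi(\operatorname{diag}(\alpha(a),1))$.
Here $\alpha$ runs over the positive long roots, and $\Xi$ is the Harish-Chandra function of $\mathrm{PGL}(2,\mathbb Q_\ell)$. For our $a$ the product is $\Xi(\operatorname{diag}(\ell^2,1))\le3/\ell$. So $\cT\cT^*$ has norm $O(1/\ell)$ on functions of mean zero, as required.
\end{proof}

\begin{lemma}\label{lem:mean}
We have $0\le\Pi\rho^+\le(1+2^n)\|f\|_2^2$.
\end{lemma}

\begin{proof}
In case (I), $\Pi\rho^+=A_f(\bm0)=\|f\|_2^2$. In case (H), consider the expected value of the signed measure $\sum_{\lambda\in\Lambda^+\setminus\{0\}}\chi^+(\lambda)\delta_\lambda$. A uniformly chosen self-dual lattice containing $\Lambda^+$ is Haar distributed. By Siegel's mean value formula for symplectic lattices \cite{BS}, our measure is therefore dominated by Lebesgue measure. It is also $G$-invariant, so it has a constant density, of modulus at most $1$. Finally,
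\[
\bigg|\int A_f(\bm z)\dd\bm z\bigg|=2^n\bigg|\int f(-\bm u)\overline{f(\bm u)}\dd\bm u\bigg|\le2^n\|f\|_2^2 .\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of theorem \ref{thm:main}}

By H\"older's inequality we may assume that $p=2q$ with $2\le q<\nu/2$; note that $\nu\ge6$. Let $f\in\mathcal S(\R^n)$. Given a random $(\Lambda,\chi)\in\cY$, choose uniformly an admissible self-dual pair $(\Lambda_0,\chi_0)$ that extends it. The law of this pair is invariant, so it is $\mu$. As $[\Lambda_0:\Lambda]=\ell^n$, lemma \ref{lem:rho} gives
\begin{equation}\label{eq:descent}
\|\Theta_f\|_p^2\le\ell^n\|\rho\|_q .
\end{equation}

We first check that $\|\rho\|_q$ is finite. By lemma \ref{lem:rho}, $\rho$ is the average of $\rho_f(\Lambda_0,\cdot)$ over all extensions of $\chi$. In case (I) this and lemma \ref{lem:cusp} give $\|\rho\|_q\le\|\Theta_f\|_p^2\ll_f\|\Psi\|_p^2$. In case (H) they give $\rho\ll_fD(\Lambda_0)^{1/2}$. In either case the norm is finite by lemma \ref{lem:volume}, because $p<\nu$.

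Lemmas \ref{lem:U}, \ref{lem:G} and \ref{lem:mean} now show that
\begin{align*}
\|\rho\|_q&\le2\|\cT\Pi\rho^+\|_q+2\|\cT(\rho^+-\Pi\rho^+)\|_q\\
&\le2(1+2^n)\|f\|_2^2+C_0\big(\ell^{-1/q}+\ell^{1-\nu/(2q)}\big)\|\rho\|_q,
\end{align*}
with $C_0$ independent of $\ell$ and $f$. Both powers of $\ell$ are negative. We fix $\ell=\ell(n,p)$ so large that the coefficient of $\|\rho\|_q$ on the right is at most $\frac12$. Then $\|\rho\|_q\le4(1+2^n)\|f\|_2^2$, and \eqref{eq:descent} proves \eqref{eq:main}.

If $f$ is a Gaussian then $\cE(f)>0$, and corollary \ref{cor:smooth} shows that $\Theta_f\notin L^\nu$. So the range of $p$ is optimal. \qed

\subsection{The critical exponent}

We write $\|F\|_{\nu,\infty}=\sup_{R>0}R\,\mu\{|F|>R\}^{1/\nu}$. Since $\nu>1$, this is comparable to a norm.

\begin{proposition}\label{prop:weak}
Let $s>0$ and $0<\epsilon\le1$. If $\|f\|_{(s)}<\infty$, then
\[
\|\Theta_f\|_{\nu,\infty}\ll_{s,\epsilon}\|f\|_2^{1-\epsilon}\|f\|_{(s)}^\epsilon,
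\]
and the limit \eqref{eq:tail} holds.
\end{proposition}

\begin{proof}
First let $f$ be a Schwartz function with $\|f\|_2=1$ and $\|f\|_{(\kappa)}\le N$. For $R\ge N^{\nu+1}$, corollary \ref{cor:smooth} gives $\mu\{|\Theta_f|>R\}\ll R^{-\nu}$. For $R<N^{\nu+1}$, theorem \ref{thm:main} with $p=\nu-\delta$ gives
\[
\mu\{|\Theta_f|>R\}\ll_\delta R^{-\nu+\delta}\le N^{(\nu+1)\delta}R^{-\nu}.
\]
Hence $\|\Theta_f\|_{\nu,\infty}\ll_\eta N^\eta$ for every $\eta>0$.

In general write $f=\sum_{j\ge0}f_j$, where $f_j$ is the projection of $f$ to the eigenvalues of $\mathcal L$ in $[4^j,4^{j+1})$. Each $f_j$ is a Schwartz function with $\|f_j\|_{(\kappa)}\le2^{\kappa(j+1)}\|f_j\|_2$. Therefore, for every $\eta>0$,
\[
\|\Theta_{f_j}\|_{\nu,\infty}\ll_\eta2^{\eta j}\|f_j\|_2\le2^{(\eta-s\epsilon)j}\|f\|_2^{1-\epsilon}\|f\|_{(s)}^\epsilon .
\]
Taking $\eta<s\epsilon$ and summing over $j$ proves the inequality.

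For a Schwartz function $\phi$ and $0<\eta<1$, it follows that $\mu\{|\Theta_f|>R\}$ lies between the two numbers
\[
\mu\{|\Theta_\phi|>(1\pm\eta)R\}\mp O\big((\eta R)^{-\nu}\|f-\phi\|_{(s)}^\nu\big).
\]
Multiply by $R^\nu$ and let $R\to\infty$, using corollary \ref{cor:smooth}. Then let $\phi\to f$ in the norm $\|\cdot\|_{(s)}$, and finally $\eta\to0$.
\end{proof}

\subsection{Expanding horospheres}

From now on $\bm x$ is the fixed shift in the theta sum, and $\PP$ is a probability measure on the parameter with smooth, compactly supported density. Implied constants may depend on both.

Let $n(X,\bm y)\in\cG$ be the element that acts on functions as multiplication by $\e(\frac12\bm uX\tp{\bm u}+\bm u\cdot\bm y)$. Put $a_M=\operatorname{diag}(M^{-1}I,MI)$, and
\[
\xi=((\bm x,\bm0),I)\,n(X,\bm y-\bm xX),
\]
regarded as a point of $\cX$. For $f\in\mathcal S(\R^n)$ we then have
\begin{equation}\label{eq:horo}
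|\theta_f(M,X,\bm x,\bm y)|=M^{n/2}|\Theta_f(\xi a_M)|.
\end{equation}

Let $P\subset\cG$ be generated by the lower block triangular matrices and, in case (I), the translations in $\R^n\times\{\bm0\}$. The map $(n(X,\bm y),b)\mapsto n(X,\bm y)b$, with $b\in P$, is a diffeomorphism onto an open subset of $\cG$. Let $\cO_\epsilon$ be the exponential of the $\epsilon$-ball in the Lie algebra of $\cG$, for a Euclidean norm in which the eigenspaces of $a_M$ are orthogonal. For small $\epsilon$ we have $\cO_{\epsilon/4}^3\subset\cO_\epsilon$, and
\begin{equation}\label{eq:contract}
a_M^{-1}(P\cap\cO_\epsilon)a_M\subset\cO_\epsilon\qquad(M\ge1).
\end{equation}

The action of $G$ on $\cX$ is ergodic and has a spectral gap. For $n\ge2$ this is Kazhdan's property (T). For $n=1$ it follows from the gap on $\Gamma\backslash G$, since the orthogonal complement of $L^2(\Gamma\backslash G)$ has no $\R^2$-invariant vectors and is therefore tempered \cite{HT}. Consequently, as in \cite[section 3]{KM}, there are $\delta_0>0$ and an $L^2$ Sobolev norm $\cN$ such that
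\begin{equation}\label{eq:mixing}
\int F_1(\zeta)F_2(\zeta a_M)\dd\mu(\zeta)=\int F_1\dd\mu\int F_2\dd\mu+O\big(M^{-\delta_0}\cN(F_1)\cN(F_2)\big).
\end{equation}

We also need a continuity estimate. The Lie algebra acts on functions by operators of degree at most two in $\bm u$ and $\partial/\partial\bm u$. So for $u\in\cO_\epsilon$ and a suitable choice of phase, $\|\cR(u)f-f\|_{(\kappa)}\ll\epsilon\|f\|_{(\kappa+2)}$. Lemma \ref{lem:cusp} then gives
\begin{equation}\label{eq:osc}
\big||\Theta_f(\zeta u)|-|\Theta_f(\zeta)|\big|\ll\epsilon\,\|f\|_{(\kappa+2)}\Psi(\zeta)\qquad(\zeta\in\cX,\ u\in\cO_\epsilon).
\end{equation}

\begin{lemma}\label{lem:transfer}
Fix $K\ge1$ and let $M\ge3$. Let $\Theta^*$ be the maximum of $|\Theta_f|$ over a finite set of Schwartz functions with $\|f\|_{(\kappa+2)}\le(\log M)^K$. For every interval $I\subset\R$,
\[
\PP\{\Theta^*(\xi a_M)\in I\}\le\mu\{\operatorname{dist}(\Theta^*,I)\le1/\log M\}+O_K\big((\log M)^{-2}\big).
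\]
\end{lemma}

\begin{proof}
Let $E=\{\Theta^*\in I\}$. By convolution we find a smooth function $F_2$ with $\one_{E\cO_{\epsilon/4}}\le F_2\le\one_{E\cO_\epsilon}$ and $\cN(F_2)\ll\epsilon^{-C_1}$, where $C_1$ depends only on $n$. Choose $b$ at random in $P\cap\cO_{\epsilon/4}$, independently of $\xi$, using a smooth bump function. Then $\xi b$ has a density $F_1$ with respect to $\mu$, and $\cN(F_1)\ll\epsilon^{-C_1}$ after increasing $C_1$.

If $\xi a_M\in E$, then $F_2(\xi ba_M)=1$ by \eqref{eq:contract}. So \eqref{eq:mixing} gives
\[
\PP\{\xi a_M\in E\}\le\mu(E\cO_\epsilon)+O(\epsilon^{-2C_1}M^{-\delta_0}).
\]
Take $\epsilon$ to be a small constant times $(\log M)^{-K-2}$. By \eqref{eq:osc}, a point of $E\cO_\epsilon$ satisfies either $\operatorname{dist}(\Theta^*,I)\le1/\log M$ or $\Psi>\log M$. The second set has measure $O((\log M)^{-\nu})$.
\end{proof}

The finest scales are handled by orthogonality. The vector $\bm m$ is determined up to sign by $\tp{\bm m}\bm m$, so for any finitely supported coefficients
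\begin{equation}\label{eq:parseval}
\int\bigg|\sum_{\bm m}c_{\bm m}\,\e\big(\tfrac12\bm mX\tp{\bm m}+\bm m\cdot\bm y\big)\bigg|^2\dd\PP\ll\sum_{\bm m}|c_{\bm m}|^2 .
\end{equation}

\begin{lemma}\label{lem:maximal}
Let $\mathcal A$ be a linearly ordered set of points $\bm m\in\Z^n$ with $|\bm m|\ll N$. For an interval $I$ of $\mathcal A$, put $S(I)=\sum_{\bm m\in I}\e(\frac12\bm mX\tp{\bm m}+\bm m\cdot\bm y)$. Then for $0<\delta\le1$
\[
\Big\|\max_{|I|\le\delta N^n}|S(I)|\Big\|_{L^4(\PP)}\ll\delta^{1/8}N^{n/2}.
\]
\end{lemma}

\begin{proof}
We claim that for any family of disjoint intervals of length $h\le N^n$,
\begin{equation}\label{eq:fourth}
\sum_I\|S(I)\|_4^4\ll h^{1/2}N^{3n/2}.
\end{equation}
By periodicity and orthogonality, the left side is at most a constant times the number of quadruples, lying in a common interval, with
\[
\tp{\bm m_1}\bm m_1+\tp{\bm m_2}\bm m_2=\tp{\bm m_3}\bm m_3+\tp{\bm m_4}\bm m_4
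\]
and, in case (I), also $\bm m_1+\bm m_2=\bm m_3+\bm m_4$. In case (I) these equations force $\{\bm m_1,\bm m_2\}=\{\bm m_3,\bm m_4\}$, and there are $O(hN^n)$ solutions.

In case (H) put $\bm z=\bm m_1+\i\bm m_2$. Apart from the zero solution, $\bm m_3+\i\bm m_4$ equals $\tau\bm z$ or $\tau\bar{\bm z}$ for some $\tau\in\mathbb Q(\i)$ of modulus one. Up to a unit, $\tau=\bar\varpi/\varpi$, where the Gaussian integer $\varpi$ is coprime to $\bar\varpi$ and divides all entries of $\bm z$, or of $\bar{\bm z}$ respectively. There are $O(LhN^n)$ solutions with $|\varpi|^2\le L$. Since $n\ge2$, the number of the others is
\[
\ll\sum_{|\varpi|^2>L}(N/|\varpi|)^{2n}\ll N^{2n}/L .
\]
The choice $L=(N^n/h)^{1/2}$ proves \eqref{eq:fourth}.

Every interval of length at most $\delta N^n$ is a disjoint union of dyadic intervals, at most two of each length $2^j\le\delta N^n$. By \eqref{eq:fourth}, the norm in the lemma is therefore $O(\sum_j2^{j/8}N^{3n/8})=O(\delta^{1/8}N^{n/2})$.
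\end{proof}

\subsection{Proof of theorem \ref{thm:tail}}

The limit \eqref{eq:tail} is part of proposition \ref{prop:weak}. For the convergence in distribution we may assume, by approximation in $L^1$, that the parameter has a smooth, compactly supported density. For a Schwartz function $\phi$, the convergence follows from \eqref{eq:horo} and lemma \ref{lem:transfer}. If $\phi$ also has compact support, then \eqref{eq:parseval} and Riemann integrability give
\[
\limsup_{M\to\infty}\big\|M^{-n/2}\theta_{f-\phi}\big\|_{L^2(\PP)}\ll\|f-\phi\|_2 .
\]
Theorem \ref{thm:main} bounds $\|\Theta_{f-\phi}\|_2$ by the same quantity. Now let $\phi\to f$ in $L^2$. \qed

\subsection{Proof of theorem \ref{thm:law}}

It suffices to prove each assertion $\PP$-almost surely. Fix $s<\sigma/2$ with $s>0$. Let $N$ be large, let $J$ be a power of two with $J\asymp(\log N)^{4/\sigma}$, and put $\delta=J^{-2/\sigma}$. For $1\le t\le2$, let $f_t$ be the convolution of $\one_{t\cB}$ with a standard mollifier supported in the ball of radius $\delta$. Then $\|f_t\|_{(s)}\ll1$, and $\|f_t\|_{(\kappa+2)}$ is at most a fixed power of $\log N$.

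The difference $\one_{t\cB}-f_t$ is bounded by $1$ and supported within distance $\delta$ of $t\,\partial\cB$. So \eqref{eq:boundary} and \eqref{eq:parseval} give
\begin{equation}\label{eq:smoothing}
\PP\big\{|\theta_\cB(tN)-\theta_{f_t}(N)|>\tfrac14N^{n/2}\big\}\ll\delta^\sigma=J^{-2},
\end{equation}
where we display only the first argument of the theta sums.

\begin{proof}[The convergence case]
We show that for $R\ge1$
\begin{equation}\label{eq:block}
\PP\Big\{\max_{N\le M\le2N}|\theta_\cB(M)|>RN^{n/2}\Big\}\ll R^{-\nu}+(\log N)^{-2}.
\end{equation}
The result then follows from the Borel--Cantelli lemma, with $N=2^j$ and $R=\psi(j\log2)$.

The sets $\Z^n\cap(M\cB-\bm x)$ increase with $M$. We can therefore order the lattice points so that each of these sets is an initial segment. Put $t_i=1+i/J$ for $0\le i\le J$. The points added between $M=t_iN$ and $M=t_{i+1}N$ lie within distance $O(N/J)$ of $t_iN\,\partial\cB-\bm x$, so there are $O(J^{-\sigma}N^n)$ of them. By lemma \ref{lem:maximal}, outside a set of probability $O(J^{-\sigma/2})$ we have
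\[
|\theta_\cB(M)-\theta_\cB(t_iN)|\le\tfrac14N^{n/2}\qquad\text{for all $i<J$ and }t_iN\le M\le t_{i+1}N .
\]
By \eqref{eq:smoothing}, we may replace all the $\theta_\cB(t_iN)$ by $\theta_{f_{t_i}}(N)$, with the same error, outside a set of probability $O(J^{-1})$. Both exceptional probabilities are $O((\log N)^{-2})$. In view of \eqref{eq:horo} and lemma \ref{lem:transfer}, it remains to prove that
\begin{equation}\label{eq:chain}
\Big\|\max_i|\Theta_{f_{t_i}}|\Big\|_{\nu,\infty}\ll1 .
\end{equation}

The sets $t\cB$ are nested, so $\|f_t-f_{t'}\|_2\ll|t-t'|^{1/2}$. Proposition \ref{prop:weak} with $\epsilon=\frac13$ gives $\|\Theta_{f_t-f_{t'}}\|_{\nu,\infty}\ll|t-t'|^{1/3}$. The maximum of the $2^l$ increments over dyadic intervals of length $2^{-l}$ thus has weak norm $O(2^{l/\nu-l/3})$. Each $f_{t_i}$ is the sum of $f_1$ and at most one such increment for each $l\ge0$. As $\nu\ge6$, summation over $l$ proves \eqref{eq:chain}.
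\end{proof}

\begin{proof}[The divergence case]
Choose $R_j\ge1$ with $R_j/\psi(j\log2)\to\infty$ such that $\Sigma_m=\sum_{j\le m}R_j^{-\nu}\to\infty$. It is enough to show that almost surely $|\theta_\cB(2^j)|>R_j2^{jn/2}$ for infinitely many $j$.

Let $\eta>0$ be small. Fix a smooth, compactly supported $\phi$ with $\|\one_\cB-\phi\|_{(s)}\le\eta$, so that $\cE(\phi)\ge\frac12\cE(\one_\cB)>0$. Call $j$ \emph{good} if $|\theta_\phi(2^j)|>2R_j2^{jn/2}$, and \emph{bad} if $|\theta_\cB(2^j)-\theta_\phi(2^j)|>R_j2^{jn/2}$. We need infinitely many $j$ that are good and not bad.

For $N=2^j$ large we have $\|f_1-\phi\|_{(s)}\le2\eta$. So \eqref{eq:smoothing}, lemma \ref{lem:transfer} and proposition \ref{prop:weak} give
\begin{equation}\label{eq:bad}
\PP\{j\text{ is bad}\}\le C_2\eta^\nu R_j^{-\nu}+O_\phi(j^{-2}),
\end{equation}
with $C_2$ independent of $\eta$ and $\phi$.

Let $E_j$ be the set of $\zeta\in\cX$ such that $|\Theta_\phi(\zeta u)|>2R_j$ for all $u\in\cO_\epsilon$. By \eqref{eq:osc}, it contains every point at which $|\Theta_\phi|>3R_j$ and $C_\phi\epsilon\Psi\le R_j$, for a suitable constant $C_\phi$. We fix $\epsilon$ small in terms of $\phi$. Corollary \ref{cor:smooth} and lemma \ref{lem:volume} then show that for large $j$
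\[
c_1R_j^{-\nu}\le\mu(E_j)\ll R_j^{-\nu},
\]
with $c_1>0$ independent of $\eta$ and $\phi$.

Let $h_j$ be the convolution of $\one_{E_j}$ with a fixed smooth probability density on $\cO_{\epsilon/4}$. Then $0\le h_j\le1$, $\int h_j\dd\mu=\mu(E_j)$ and $\cN(h_j)^2\ll_\epsilon\mu(E_j)$. By \eqref{eq:mixing}, the sum $\sum_{j\le m}h_j(\zeta a_{2^j})$ has variance $O_\phi(\Sigma_m)$. Choose $m_i$ with $\Sigma_{m_i}\ge i^2$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost every $\zeta$ satisfies
\begin{equation}\label{eq:good}
\sum_{j\le m_i}h_j(\zeta a_{2^j})\ge\tfrac12c_1\Sigma_{m_i}\qquad\text{for all large }i .
\end{equation}

By Fubini's theorem, for almost every value of the parameter there is $b\in P\cap\cO_{\epsilon/4}$ such that $\zeta=\xi b$ satisfies \eqref{eq:good}. If $h_j(\xi ba_{2^j})>0$, then $\xi a_{2^j}\in E_j\cO_\epsilon$ by \eqref{eq:contract}, and so $j$ is good. Thus almost surely there are at least $\frac12c_1\Sigma_{m_i}$ good indices $j\le m_i$, for all large $i$.

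On the other hand, \eqref{eq:bad} and Fatou's lemma show that
\[
\liminf_{i\to\infty}\Sigma_{m_i}^{-1}\,\#\{j\le m_i:j\text{ is bad}\}
\]
has expectation at most $C_2\eta^\nu$. It is therefore less than $c_1/4$ outside a set of probability $4C_2\eta^\nu/c_1$. Outside this set and a null set, infinitely many $j$ are good and not bad. Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
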